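\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CH}{\mathsf{CH}}

\title{Vanishing of $\lambda_g$ on the boundary by moving the zero section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give an elementary proof of the theorem of Canning, Molcho, Oprea, and Pandharipande that $\lambda_g$ restricts to zero on the boundary of every toroidal compactification of $\A_g$. If the generic fiber of a semiabelian scheme contains $\Gm$, we move the zero section off itself by sliding it along $\Gm$ from $1$ to another root of unity. The self-intersection formula then gives the vanishing. The argument works in every characteristic. It uses no logarithmic geometry, no compactified universal family, and no extension theorem for tori or homomorphisms. A short supplement treats the loci of higher torus rank.
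\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Hodge bundle on \texorpdfstring{$\Ab_g$}{a toroidal compactification}}
Fix an algebraically closed field $k$ of any characteristic.\footnote{Theorems \ref{main} and \ref{higher} then follow over every field, since passing to the algebraic closure is injective on rational Chow groups.} Write $\A_g$ for the moduli stack of principally polarized abelian varieties of dimension $g$ over $k$, and $\Ab_g$ for any of its toroidal compactifications, singular or not. The universal abelian variety extends to a semiabelian scheme\footnote{See \cite[Theorem IV.5.7]{FC}, where $\Ab_g$ is nonsingular. That case is enough for us: in Section \ref{reduction}, one may first replace $S$ by an alteration which lifts to a nonsingular toroidal compactification dominating $\Ab_g$.}
$$\mathcal{G}\to \Ab_g$$
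with zero section $s$. Thus $\mathcal G$ is a smooth separated commutative group scheme, and each geometric fiber is an extension of an abelian variety by a torus. The Hodge bundle and its Chern classes are
$$\E=s^*\Omega_{\mathcal{G}/\Ab_g}\,,\qquad \lambda_j=c_j(\E)\,.$$
We use the same notation for every semiabelian scheme.

Let $\Ab_g^{\geq m}$ be the closed locus where the torus has dimension at least $m$. The boundary is
$$\Ab_g\smallsetminus \A_g=\Ab_g^{\geq 1}\,.$$
No other property of toroidal compactifications will be needed.

\subsection{Vanishing on the boundary}
The following is the main theorem of \cite{CMOP}, where it is Theorem 3. We write $\CH^{\mathsf{op}}$ for the operational Chow ring with $\mathbb{Q}$-coefficients.

\begin{thm}[Canning--Molcho--Oprea--Pandharipande]\label{main}
For every toroidal compactification $\Ab_g$, we have
$$\lambda_g\big|_{\Ab_g\smallsetminus\A_g}=0\ \in\ \CH^{\mathsf{op}}(\Ab_g\smallsetminus \A_g)\,.$$
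\end{thm}

By Theorem \ref{main}, the integral $\int_{\Ab_g}\alpha\cdot\lambda_g$ depends only on the restriction of $\alpha$ to $\A_g$. The tautological projection of \cite{CMOP} is built from these integrals. A refinement is proven in \cite[Section 2.5]{CMOP}.

\begin{thm}[Canning--Molcho--Oprea--Pandharipande]\label{higher}
For $j>g-m$, the class $\lambda_j$ restricts to zero in $\CH^{\mathsf{op}}(\Ab_g^{\geq m})$.
\end{thm}

We know of three earlier approaches.

\vspace{4pt}
\noindent $\bullet$ The proof in \cite{CMOP} compactifies the universal family, applies semistable reduction over a higher dimensional base, and obtains a trivial quotient of $\E$ from residues of logarithmic differentials.

\vspace{4pt}
\noindent $\bullet$ In characteristic $p$, an argument of van der Geer recorded in \cite{CMOP} deduces Theorem \ref{main} from his formula \cite{vdG} for the class of the $p$-rank zero locus.

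\vspace{4pt}
\noindent $\bullet$ The shortest route so far extends the torus of the generic fiber to a closed subtorus over the whole of a normal base, by \cite[Proposition I.2.9]{FC}. The Lie algebra of the extended torus is a subbundle of $\E^\vee$ with trivial rational Chern classes. An argument of this kind is given by Bae, Feusi, Iribar L\'opez, and Molcho \cite{BFIM}. The acknowledgments of \cite{CMOP} report that Moonen had proposed an approach through rigidity. In this route the work lies in the extension theorem, which says that the generic inclusion is defined at every point and is a closed immersion on every fiber.

\subsection{Moving the zero section}
We prove Theorem \ref{main} without extending the torus and without constructing a quotient of $\E$. Up to sign, $\lambda_g$ is the self-intersection of the zero section, so it is enough to move the zero section off itself.

\begin{thm}\label{move}
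Let $S$ be a variety\footnote{A variety is an integral scheme of finite type over $k$. It need not be normal or proper.} with function field $K$, and let $G\to S$ be a semiabelian scheme of relative dimension $g$ whose generic fiber contains $(\Gm)_K$ as a closed subgroup. Then the zero section is rationally equivalent on $G$ to a cycle disjoint from the zero section. In particular,
$$\lambda_g\cap[S]=0$$
in the integral Chow group of $S$.
\end{thm}

The rational equivalence is given by the closure $\Gamma\subset\Gm\times G$ of the graph of the generic inclusion. Let $\zeta$ be a root of unity of prime order; outside characteristic $2$, one can take $\zeta=-1$. We check two facts about the fibers of $\Gamma\to\Gm$:
\begin{enumerate}
\item[(i)] the fiber over $\zeta$ misses the zero section,
\item[(ii)] the cycle of the fiber over $1$ is the zero section.
\end{enumerate}
Both follow from Lemma \ref{torsion}, which is proven with the derivative of multiplication by $N$ and Krull's intersection theorem. The whole proof of Theorem \ref{main} is in Section \ref{top}. Theorem \ref{higher} is derived from the same lemma in Section \ref{rank}.

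Two of the ideas have precedents. Taking the closure of a graph and controlling it by torsion points is the classical method behind the extension theorems of \cite[Section I.2]{FC}. Our point is that a set-theoretic statement about this closure already suffices, and that it can be proven directly over any variety. For abelian schemes, Bishop and Zeng \cite{BZ} bound the order of $\lambda_g$ by comparing the zero section with a disjoint torsion section and applying the self-intersection formula. They obtain the equivalence of the two sections from Jacobians, while ours comes from the rational curve $\Gm$.

\section{The top Chern class}\label{top}

\subsection{Overview}
We study the closure of the graph in Section \ref{graph}, move the zero section in Section \ref{moving}, and return to $\Ab_g$ in Section \ref{reduction}.

Fix a prime $\ell$ invertible in $k$. For a semiabelian scheme $G\to S$, let $[n]$ denote multiplication by $n$, and let $G[n]$ be its kernel. We use two basic facts.
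\begin{enumerate}
\item[(a)] The derivative of $[n]$ along the zero section is multiplication by $n$. In particular, $G[\ell]$ is \'etale over $S$, so the zero section is open and closed in $G[\ell]$.
\item[(b)] In a semiabelian variety over an algebraically closed extension of $k$, the kernel of $[n]$ is finite for $n\geq 1$, and every closed subgroup of positive dimension has a point of order $\ell$.
\end{enumerate}
For the last assertion, note that such a subgroup either meets the torus in positive dimension and so contains $\Gm$, or is finite over the abelian quotient and so contains a nonzero abelian variety.

\subsection{Torsion points on the closure of the graph}\label{graph}
Let $G$ be a semiabelian scheme over a variety $S$ with function field $K$. Let $T=(\Gm)^m$, and let
\begin{equation}\label{phi}
\phi: T_K\hookrightarrow G_K
\end{equation}
be the inclusion of a closed subgroup. Only the case $m=1$ is needed for Theorems \ref{main} and \ref{move}.

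The product $P=T\times G$ is a semiabelian scheme over $S$, whose points we write as $(t,x)$. Let
$$\Gamma\subset P$$
be the reduced closure of the graph of $\phi$. It is a variety of dimension $\dim S+m$, and its generic fiber over $S$ is the graph. Since the graph is a subgroup of $P_K$, the map $[n]$ sends $\Gamma$ into $\Gamma$ for every $n\in\mathbb{Z}$.

\begin{lem}\label{torsion}
Every irreducible component of $\Gamma\cap P[\ell]$ dominates $S$.
\end{lem}

\begin{proof}
Set $N=\ell+1$ in characteristic $0$, and $N=p^{\ell-1}$ in characteristic $p$. Then $N\equiv 1 \pmod \ell$, and $N^j\neq 1$ in $k$ for all $j\geq 1$.

Let $y$ be the generic point of a component, let $A=\OO_{\Gamma,y}$, and let $J\subset A$ be the ideal of $P[\ell]$. The map $[N]$ preserves $\Gamma$ and is the identity on $P[\ell]$. It therefore induces an endomorphism $[N]^*$ of $A$ which is the identity modulo $J$. The ideal $J$ is generated by functions $u=[\ell]^*w$, where $w$ vanishes on the zero section of $P$. Since $[N]$ commutes with $[\ell]$, fact (a) gives $[N]^*u\equiv Nu \pmod{J^2}$. Taking products of generators, we find
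\begin{equation}\label{weight}
[N]^*f\equiv N^jf \pmod{J^{j+1}}\qquad\text{for all } f\in J^j\,.
\end{equation}

Suppose that the image $b\in S$ of $y$ is not the generic point. Choose $f\neq 0$ in the maximal ideal of $\OO_{S,b}\subset A$. As $A/J$ is Artinian, we may replace $f$ by a power and assume $f\in J$. By Krull's intersection theorem, $f\in J^j\smallsetminus J^{j+1}$ for some $j\geq 1$. But $f$ comes from $S$, so $[N]^*f=f$. Now \eqref{weight} forces $N^j=1$ in $k$, a contradiction.
\end{proof}

\begin{cor}\label{kernels}
The variety $\Gamma$ has the following properties:
\begin{enumerate}
\item[\textnormal{(i)}] At a point $(t,x)$ of $\Gamma\cap P[\ell]$, we have $t=1$ if and only if $x=0$.
\item[\textnormal{(ii)}] The loci $\Gamma\cap\{t=1\}$ and $\Gamma\cap\{x=0\}$ have finite fibers over $S$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By (a), both conditions are open and closed on $P[\ell]$, so we need only compare them at the generic points of $\Gamma\cap P[\ell]$. By Lemma \ref{torsion}, these points lie on the graph of $\phi$. There the conditions agree because $\phi$ is injective.

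(ii) Let $Z$ be either locus, and let $z$ be a point of $Z$ with values in an algebraically closed field $\Omega$. Since $Z$ is closed and stable under every $[n]$, the Zariski closure of $\mathbb{Z}z$ in the fiber $P_\Omega$ is a subgroup contained in $Z_\Omega$. This subgroup has no point of order $\ell$ by (i), so it is finite by (b). Hence $z$ is torsion. By (b) again, torsion points are closed in their fibers over $S$. Every point of every fiber of $Z\to S$ is therefore closed, and the fibers are finite.
\end{proof}

\subsection{Proof of Theorem \ref{move}}\label{moving}
Take $m=1$, and let $\zeta\in k$ be a primitive $\ell^{\text{th}}$ root of unity. For $c\in k^*$, let $\Gamma_c$ be the Cartier divisor $\{t=c\}$ on $\Gamma$, viewed as a closed subscheme of $G$. It has pure dimension $\dim S$. The $\Gamma_c$ are fibers over $\mathbb{P}^1$ of the closure of $\Gamma$ in $\mathbb{P}^1\times G$, so $[\Gamma_1]$ and $[\Gamma_\zeta]$ are rationally equivalent on $G$, see \cite[Section 1.6]{Fulton}.

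The cycle $[\Gamma_\zeta]$ is disjoint from the zero section, since a point $(\zeta,0)$ of $\Gamma$ would contradict Corollary \ref{kernels}(i).

By Corollary \ref{kernels}(ii), the map $\Gamma_1\to S$ has finite fibers. For dimension reasons, every irreducible component of $\Gamma_1$ then dominates $S$. The generic fiber of $\Gamma_1$ is the reduced point $\phi(1)=0$, so $[\Gamma_1]=s_*[S]$ as cycles. This proves the first assertion.

The zero section is a regular embedding with normal bundle $\E^\vee$. The self-intersection formula \cite[Corollary 6.3]{Fulton} states that $s^*s_*[S]=c_g(\E^\vee)\cap[S]$. Hence
$$(-1)^g\lambda_g\cap[S]=s^*[\Gamma_1]=s^*[\Gamma_\zeta]=0\,,$$
as claimed. \qed

\subsection{Proof of Theorem \ref{main}}\label{reduction}
We must show that $\lambda_g$ acts by zero on $\CH_*(Y)_{\mathbb{Q}}$ for every $Y$ of finite type over $\Ab_g\smallsetminus\A_g$. This group is generated by pushforwards of fundamental classes of varieties $S$ finite over $Y$.\footnote{If $Y$ is a Deligne--Mumford stack, we use that it admits a finite surjection from a scheme \cite[Th\'eor\`eme 16.6]{LMB}.} By the projection formula, it suffices to prove that $\lambda_g\cap[S]=0$ in $\CH_*(S)_{\mathbb{Q}}$. For the same reason, we may replace $S$ by its normalization in a finite extension of $K=k(S)$.

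Let $G$ be the pullback of $\mathcal{G}$ to $S$. Since $S$ maps to the boundary, the geometric generic fiber of $G$ contains $\Gm$. After a finite extension, the inclusion is defined over $K$, and Theorem \ref{move} applies. \qed

\begin{example}
The special fibers must be semiabelian for Theorem \ref{move} to hold. Let $S$ be a nonsingular projective curve, and let $\pi$ be a local parameter at a point $b$. Modify $\Gm\times S$ over $b$ by the substitution $t=1+\pi x$. The result is a smooth group scheme $G$, with group law $x+x'+\pi xx'$ near $b$, whose fiber $G_b$ is the additive group. This fiber has no point of order $\ell$, so (b) fails. The divisor $\Gamma_1$ has local equation $\pi x=0$ and contains $G_b$ as an extra component. Accordingly, $\E\cong\OO_S(b)$ has degree $1$.
\end{example}

\section{Higher torus rank}\label{rank}

\subsection{Overview}
For the lower Chern classes, we differentiate $\phi$ along the identity. This recovers the trivial subbundle of $\E^\vee$ supplied by \cite[Proposition I.2.9]{FC}. Besides Corollary \ref{kernels}, we use Zariski's main theorem in the following form \cite[Corollaire 4.4.9]{EGA}: a separated birational morphism with finite fibers from a variety to a normal variety is an open immersion.

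\subsection{Proof of Theorem \ref{higher}}
As in Section \ref{reduction}, it suffices to prove that $\lambda_j\cap[S]=0$ for $j>g-m$ when $S$ is a normal variety and an inclusion \eqref{phi} is given. By the Whitney formula, we need only find $m$ sections of $\E^\vee$ which are independent at every closed point $b\in S$.

The projection $\Gamma\to T\times S$ is birational. By Corollary \ref{kernels}(ii), the open subset of $\Gamma$ where it is quasi-finite contains the zero section of $P$. By Zariski's main theorem, this subset is the graph of a morphism
$$\phi:U\to G\,,$$
where $U\subset T\times S$ is an open neighborhood of $\{1\}\times S$. Differentiating along $\{1\}\times S$, we obtain sections
$$v_i=d\phi\left(t_i\frac{\partial}{\partial t_i}\right)\in H^0(S,\E^\vee)\,,\qquad 1\leq i\leq m\,,$$
which are independent over $K$.

\vspace{4pt}
\noindent $\bullet$ \emph{Characteristic $0$.} In terms of invariant vector fields, the differential of $\phi$ relative to $S$ is $(v_1,\ldots,v_m)$ at every point of $U$, since this holds over $K$, where $\phi$ is a homomorphism. The fiber of $\phi_b:U_b\to G_b$ over $0$ is nonempty, and it is finite by Corollary \ref{kernels}(ii). So the image of $\phi_b$ has dimension $m$. By generic smoothness, the differential of $\phi_b$ has rank $m$ at some point. Hence the $v_i(b)$ are independent.

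\vspace{4pt}
\noindent $\bullet$ \emph{Characteristic $p$.} The $p^{\text{th}}$ power of invariant vector fields is an additive operation $v\mapsto v^{[p]}$ on $\E^\vee$. It satisfies $(fv)^{[p]}=f^pv^{[p]}$ for $f\in\OO_S$ and commutes with the differentials of homomorphisms. Since it fixes $t_i\,\partial/\partial t_i$, we have $v_i^{[p]}=v_i$ over $K$, and so over $S$.

Suppose the $v_i(b)$ are dependent. Choose a relation $\sum a_iv_i(b)=0$ with the fewest nonzero terms and with one coefficient equal to $1$. The relation $\sum (a_i^p-a_i)v_i(b)=0$ has fewer terms, so all $a_i$ lie in $\mathbb{F}_p$. The nonzero section $v=\sum a_iv_i$ then vanishes at $b$ and satisfies $v^{[p]}=v$. In the stalk at $b$,
$$v\in\mathfrak{m}_b^r\,\E^\vee\quad\Longrightarrow\quad v=v^{[p]}\in\mathfrak{m}_b^{pr}\,\E^\vee\,.$$
Krull's intersection theorem gives $v=0$, a contradiction. \qed

\end{document}
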